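\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\title{A Face-Counting Proof of the $15/31$ Counterexample Family\\
to the Albertson--Berman Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $a(G)$ for the largest order of an induced forest in a graph $G$.
Albertson and Berman conjectured that $a(G)\ge|V(G)|/2$ whenever $G$ is planar.
Jung refuted this by constructing, for each $k\ge2$, a simple planar graph with
$31k$ vertices, minimum degree five and $a(G)=15k$. We give a short proof of
his theorem. The earlier verifications of the underlying $14$-vertex gadget use
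case analysis or a computer. We replace them by one double count: in a plane
triangulation, a vertex set splits as many faces as there are edges leaving it.
The same count handles the base graph. The lower bound comes from three paths,
and the infinite family from adding bridges.
\end{abstract}

\section{Introduction}

Call a vertex set of a graph $G$ \emph{acyclic} if it induces a forest, and let
$a(G)$ be the largest size of an acyclic set. The conjecture of Albertson and
Berman \cite{AB} from 1979 predicted that
\begin{equation}\label{eq:AB}
 a(G)\ge\frac{|V(G)|}{2}
\end{equation}
for all simple planar $G$. For such graphs on $n$ vertices, the bound $2n/5$
follows from Borodin's theorem on acyclic colorings \cite{Borodin}. It improves
to $2n/3$ in the outerplanar case \cite{Hosono} and to $5n/9$ in the
triangle-free case \cite{Le}.

In August 2026, Jung \cite{Jung} and Makarov \cite{Makarov} independently
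disproved \eqref{eq:AB}, with graphs on $31$ and $39$ vertices respectively.
Cames van Batenburg, Goedgebeur and Jooken \cite{CGJ} then showed that the
smallest counterexamples have $29$ vertices, and lowered the ratio to $25/52$.
All three papers use the same $14$-vertex gadget, derived from the icosahedron.
Jung analyzes it through three edge bounds for subsets of the icosahedron,
proved by cases. Makarov uses a longer case analysis. In \cite{CGJ} it is
checked by computer, with the remark that a short case analysis would also
suffice.

Here we give a proof of Jung's theorem in which the gadget needs no case
analysis.

\begin{theorem}[Main theorem; Jung \cite{Jung}]\label{thm:main}
Let $k\ge2$ be an integer. Some simple planar graph $M_k$ satisfies
\[
 |V(M_k)|=31k,\qquad a(M_k)=15k,\qquad \delta(M_k)=5.
\]
In particular, $a(M_k)/|V(M_k)|=15/31<1/2$.
\end{theorem}

The gadget $X$ and the $31$-vertex graph $H$ below are Jung's. What changes is
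the proof, in three places. First, a standard identity for cuts in
triangulations (Lemma~\ref{lem:split}) gives the upper bounds for both the
gadget (Lemma~\ref{lem:gadget}) and the base graph
(Lemma~\ref{lem:bipyramid}). Second, we choose a maximum forest of $H$ that
avoids all terminals (Proposition~\ref{prop:seed}). This removes the need for
the table of terminal states and the transfer law of \cite{Jung}. Third, copies
of $H$ are linked by single edges instead of triangulated annuli. Jung also
shows that his graphs are maximal planar. That property is not part of the
theorem, but we recover it in Proposition~\ref{prop:maximal}.

\section{The two-terminal gadget}

The icosahedron $I$ consists of two $5$-cycles $u_0\dots u_4$ and
$w_0\dots w_4$, a vertex $u$ adjacent to every $u_j$, a vertex $w$ adjacent to
every $w_j$, and the edges $w_ju_j$ and $w_ju_{j+1}$, with indices modulo $5$.
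It is a $5$-regular plane triangulation with $12$ vertices and $20$ faces. The
set
\[
 P=\{w,w_0,u_1,u_2,u_3,u_4\}
\]
induces a path in $I$, in the order listed.

Fix any edge $xy$ of $I$, and let $pxy$ and $qxy$ be its two faces. Insert a
vertex $g$ adjacent to $p,x,y$ in the first face and a vertex $h$ adjacent to
$q,x,y$ in the second. Then replace the edge $xy$ by $gh$, as in
Figure~\ref{fig:gadget}. The result is a simple plane triangulation $X$. We
call $g,h$ its \emph{terminals} and the twelve vertices of $I$ its
\emph{internal vertices}. Every internal vertex has degree at least five in
$X$, and $P$ is still acyclic.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=0pt,
  minimum size=5mm,font=\small}]
 \begin{scope}
  \node (p) at (-2,0) {$p$};
  \node (q) at (2,0) {$q$};
  \node (x) at (0,1.3) {$x$};
  \node (y) at (0,-1.3) {$y$};
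  \draw (p)--(x)--(q)--(y)--(p) (x)--(y);
 \end{scope}
 \draw[->,thick] (2.8,0)--(3.7,0);
 \begin{scope}[xshift=6.5cm]
  \node (P) at (-2,0) {$p$};
  \node (Q) at (2,0) {$q$};
  \node (X) at (0,1.3) {$x$};
  \node (Y) at (0,-1.3) {$y$};
  \node[fill=black!15] (g) at (-.65,0) {$g$};
  \node[fill=black!15] (h) at (.65,0) {$h$};
  \draw (P)--(X)--(Q)--(Y)--(P);
  \draw (P)--(g) (X)--(g)--(Y) (Q)--(h) (X)--(h)--(Y);
  \draw[very thick] (g)--(h);
 \end{scope}
\end{tikzpicture}
\caption{From $I$ to $X$. The other eighteen faces of $I$ are unchanged.}
\label{fig:gadget}
\end{figure}

\subsection{Counting split faces}

For $Y\subseteq V(G)$, let $e_G(Y)$ be the number of edges with both ends in
$Y$. A face is \emph{split} by $Y$ if it has a vertex in $Y$ and a vertex
outside $Y$.

\begin{lemma}[Face count]\label{lem:split}
In a plane triangulation $G$, the number of faces split by $Y\subseteq V(G)$ is
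\[
 \sum_{v\in Y}\deg_G(v)-2e_G(Y).
\]
\end{lemma}

\begin{proof}
The expression counts the edges with exactly one end in $Y$. Each such edge
lies on two faces, both split, and each split face contains exactly two such
edges.
\end{proof}

\subsection{The terminal penalty}

\begin{lemma}[Terminal penalty]\label{lem:gadget}
An acyclic set $F$ of $X$ contains at most six internal vertices, and at most
five if $g,h\in F$.
\end{lemma}

\begin{proof}
Let $Y=F\setminus\{g,h\}$. We count faces in $I$. Since $Y$ is acyclic in
$I-xy$, we have $e_I(Y)\le|Y|$, and Lemma~\ref{lem:split} gives
\[
 20\ge5|Y|-2e_I(Y)\ge3|Y|.
\]
Hence $|Y|\le6$.

Suppose that $|Y|=6$ and $g,h\in F$. The triangles $ghx$ and $ghy$ show that
$x,y\notin Y$. Thus $I[Y]=X[Y]$ is a forest and $e_I(Y)\le5$. The number of
split faces is therefore
\[
 30-2e_I(Y)\ge20.
\]
Equality must hold, so $X[Y]$ is a tree and every face of $I$ is split. As
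$pxy$ and $qxy$ are split, $p,q\in Y$. The path from $p$ to $q$ in the tree,
followed by $qhgp$, is a cycle in $X[F]$. This is a contradiction.
\end{proof}

\section{The bipyramid and the 31-vertex seed}

Let $B$ be the pentagonal bipyramid, with rim cycle $0,1,2,3,4$ and two
nonadjacent apices $5,6$ joined to the whole rim. It is a plane triangulation
with ten faces. Its rim vertices have degree four and its apices have degree
five.

\begin{lemma}[Forests in the bipyramid]\label{lem:bipyramid}
If $S$ is acyclic in $B$, then either $|S|\le3$, or $|S|=4$ and $S$ contains
$\{0,1\}$ or $\{2,3\}$.
\end{lemma}

\begin{proof}
If $S$ contains an apex, Lemma~\ref{lem:split} gives
\[
 10\ge(4|S|+1)-2(|S|-1)=2|S|+3,
\]
so $|S|\le3$. Otherwise $S$ is a proper subset of the rim. If it omits just one
rim vertex, it contains one of the two disjoint pairs.
\end{proof}

Form $H$ from $B$ and two copies of $X$ by identifying the edge $gh$ of the
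first copy with $01$ and that of the second with $23$. Each shared edge is kept
once, so $H$ is simple. To see that $H$ is planar, draw the copies with outer
face $ghx$ and place them in the faces $016$ and $236$ of $B$.

\begin{proposition}[The seed]\label{prop:seed}
We have $|V(H)|=31$ and $a(H)=15$. Vertex $4$ has degree four, the apices have
degree five, and all other vertices have degree at least five.
\end{proposition}

\begin{proof}
There are $7+12+12=31$ vertices. Each of $0,1,2,3$ gains three neighbours from
its gadget, and the other vertices keep their degrees from $B$ or $X$. This
gives the degree statement.

Let $F$ be acyclic in $H$, and apply Lemma~\ref{lem:bipyramid} to
$S=F\cap V(B)$. If $|S|\le3$, then Lemma~\ref{lem:gadget} gives
$|F|\le3+6+6=15$. Otherwise $|S|=4$ and $F$ contains both terminals of some
gadget, so $|F|\le4+5+6=15$.

Conversely, let $W$ be the union of the induced path $5,4,6$ and the two copies
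of $P$. These three acyclic sets contain no terminal, so no edge joins two of
them. Hence $W$ is acyclic, and $|W|=15$.
\end{proof}

\section{Amplification by bridges}

\begin{construction}[The family $M_k$]
Take $k\ge2$ disjoint copies of $H$, and let $z_j$ be vertex $4$ of the $j$th
copy. Obtain $M_k$ by adding the edges $z_1z_2,\dots,z_{k-1}z_k$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $M_k$ is simple and has $31k$ vertices. The new edges are bridges.
Thus $M_k$ is planar, and each of its cycles lies in a single copy of $H$, so
$a(M_k)=k\,a(H)=15k$. Since $k\ge2$, every $z_j$ gains a neighbour. All degrees
are now at least five, and the apices still have degree five. Hence
$\delta(M_k)=5$.
\end{proof}

\subsection{The maximal planar version}

The main theorem is now proved. To obtain triangulations as well, we replace
each bridge by an annulus, as Jung does. We choose the annulus so that it works
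for any two faces.

\begin{proposition}\label{prop:maximal}
The graphs in Theorem~\ref{thm:main} can be chosen to be plane triangulations.
\end{proposition}

\begin{proof}
In our drawing of $H$, the only nontriangular faces are two quadrilaterals.
Each is bounded by the two terminals of a gadget, its vertex $x$, and the apex
$6$. Join $6$ to both copies of $x$ to obtain a triangulation $T$. Each added
edge is the only possible edge between a copy of $P$ and the rest of $W$, so
$W$ stays acyclic. Adding edges cannot increase $a$, and hence $a(T)=15$.

Now let $G,G'$ be disjoint plane triangulations with maximum acyclic sets
$F,F'$, and choose a face of each. No acyclic set contains a triangle, so we
may label these faces $r_1r_2r_3$ and $s_1s_2s_3$ with $r_3\notin F$ and
$s_3\notin F'$. Draw $G'$ with outer face $s_1s_2s_3$ inside $r_1r_2r_3$,
reflecting it if necessary, and triangulate the annulus between them with the
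edges
\[
 r_1s_1,\quad r_3s_1,\quad r_3s_2,\quad r_3s_3,\quad r_2s_3,\quad r_1s_3,
\]
in this cyclic order. Only $r_1s_1$ can join $F$ to $F'$, so $F\cup F'$ is
acyclic. Any acyclic set restricts to acyclic sets of $G$ and $G'$, so the new
triangulation has $a=a(G)+a(G')$. All six vertices of the two faces gain a
neighbour.

Starting from $T$, attach $k-1$ further copies of $T$ one at a time in this
way. At each step use a face at vertex $4$ of the first copy and a face at
vertex $4$ of the new copy. The resulting simple triangulation has $31k$
vertices, $a=15k$, and all degrees at least five. By Euler's formula, some
degree equals five.
\end{proof}

\section{Discussion and open problems}

The face count explains why the gadget works. An induced tree on six vertices
already splits all twenty faces of the icosahedron, and so it meets every face.
A set of seven vertices that became acyclic after the deletion of one edge
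would have to split at least twenty-one. The edge $xy$ can therefore be deleted
at no cost, and this makes room to join the two terminals.

The three edge bounds of \cite[Lemma~2.1]{Jung} are also instances of
Lemma~\ref{lem:split}. For five vertices spanning $e$ edges it gives
$25-2e\le20$, so $e\ge3$. For six it gives $30-2e\le20$, so $e\ge5$. If the six
vertices include a whole face, that face is not split, and $e\ge6$.

Let $c$ be the infimum of $a(G)/|V(G)|$ over simple planar graphs. By
\cite{Borodin} and \cite{CGJ},
\[
 \frac25\le c\le\frac{25}{52}.
\]
The present proof does not change these bounds, and it leaves two questions.

\begin{enumerate}
\item What is the value of $c$? This was asked in \cite{Jung}.
\item Do other triangulations in which large forests split almost every face
      yield gadgets with a ratio below $25/52$?
\end{enumerate}

\section{Acknowledgments and AI disclosure}

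The gadget is due independently to Jung \cite{Jung} and Makarov \cite{Makarov}.
Both prove the statement of Lemma~\ref{lem:gadget}, or an equivalent form, and
the last step of our proof, closing a path through the terminal edge, appears
in Jung's argument. The bipyramid with its two decorated edges, the completion
$T$, and the idea of joining copies by annuli come from \cite{Jung}.
Lemma~\ref{lem:split} is folklore. It is the usual reason that a cut in an
$n$-vertex triangulation has at most $2n-4$ edges, and it is closely related to
Stein's correspondence between partitions into two induced forests and
Hamiltonian cycles of the dual \cite{Stein}. We have not seen it applied to
this gadget before.

This note was written by an AI system. The proofs use no computation and no
result from the references.

\begin{thebibliography}{9}

\bibitem{AB}
M.~O. Albertson and D.~M. Berman,
A conjecture on planar graphs,
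in \emph{Graph Theory and Related Topics} (J.~A. Bondy and U.~S.~R. Murty,
eds.), Academic Press, 1979, p.~357.

\bibitem{Borodin}
O.~V. Borodin,
On acyclic colorings of planar graphs,
\emph{Discrete Math.} 25 (1979), 211--236.

\bibitem{CGJ}
W.~Cames van Batenburg, J.~Goedgebeur and J.~Jooken,
Counterexamples to the Albertson--Berman conjecture: minimum order,
connectivity and an improved ratio bound,
arXiv:2608.23260, 2026.

\bibitem{Hosono}
K.~Hosono,
Induced forests in trees and outerplanar graphs,
\emph{Proc. Fac. Sci. Tokai Univ.} 25 (1990), 27--29.

\bibitem{Jung}
H.~Jung,
A $15/31$ counterexample family to the Albertson--Berman conjecture,
arXiv:2608.17350, 2026.

\bibitem{Le}
H.~Le,
A better bound on the largest induced forests in triangle-free planar graphs,
\emph{Graphs Combin.} 34 (2018), 1217--1246.

\bibitem{Makarov}
M.~Makarov,
A counterexample to the Albertson--Berman conjecture about induced forests in
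planar graphs,
arXiv:2608.13964, 2026.

\bibitem{Stein}
S.~K. Stein,
$B$-sets and planar maps,
\emph{Pacific J. Math.} 37 (1971), 217--224.

\end{thebibliography}

\end{document}
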